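\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amssymb,amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\title{Identifying the box anomaly without low-energy constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study how accurately the coefficient of the Wess--Zumino--Witten action can be identified from box-anomaly amplitudes without a hadronic model. Present tests contain unknown quark-mass corrections. These are of order $m_s$ for $\eta\to\pi^+\pi^-\gamma$ and for the form factor $H$ of $K^+\to\pi^+\pi^-e^+\nu_e$, and of order $m_{u,d}$ for $\gamma\pi\to\pi\pi$. We derive a sum rule among these three processes and $\gamma K^+\to K^+\pi^0$ in which every ${\cal O}(p^6)$ low-energy constant cancels, including those multiplying $m_d-m_u$. Its remainder is of order $m_{u,d}\,m_s$, and we show that these amplitudes allow no better order. For amplitudes normalized to their leading terms, it reads
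$0.880\,N_c/3=B_\pi^{\rm phys}-0.044B_K-0.021B_\eta-0.077B_+$.
The decay amplitudes $B_K$ and $B_\eta$ are known. The kaon Primakoff amplitude $B_+$ remains to be measured, and an error of $0.1$ on it costs less than $1\%$. We also find that $m_d-m_u$ enters $\gamma\pi\to\pi\pi$ linearly, at the level of $2$--$4\%$ for $1\le B_+\le2$. A second sum rule gives $H$ in terms of photon amplitudes with no free parameter.}

\begin{document}
\maketitle

\section{Introduction}

The Wess--Zumino--Witten (WZW) action~\cite{WZW} carries the flavor anomalies of QCD into chiral perturbation theory ($\chi$PT). For massless quarks it fixes the coupling of a vector current to three pseudoscalar mesons, the box anomaly, in terms of the number of colors $N_c$. Experiments see this coupling together with quark-mass corrections, and a precise test has to separate the two.

Geng, Liu and Wu~\cite{GLW} studied the problem with hidden local symmetry (HLS); see also their sequel~\cite{GLW2}. They fitted the box coupling of $\eta'\to\pi^+\pi^-\gamma$, projected a $1\%$ measurement for $\eta\to\pi^+\pi^-\gamma$ at BESIII, and found vector-meson corrections of up to $25\%$ in the $K_{\ell4}$ form factor $H$. The $\eta^{(\prime)}$ decays have also been treated with dispersion relations~\cite{disp}, in large-$N_c$ $\chi$PT~\cite{BS} and in a quark model~\cite{Volkov}, and $H$ is known to one loop~\cite{ABBC}. In each case, the step from the measured coupling to $N_c$ involves a model or undetermined constants.

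The best protected box amplitude is $\gamma\pi\to\pi\pi$, whose low-energy theorem is exact at $m_u=m_d=0$ for any $m_s$~\cite{LET}. Its energy dependence is well controlled~\cite{BBC,Hannah,HKS}. Its quark-mass correction, $6.6(1.0)\%$, is a resonance-saturation estimate~\cite{BBC,HKS}, and $m_d-m_u$ has been taken to enter only quadratically~\cite{AKT}. For $\gamma K\to K\pi$, Dax, Stamen and Kubis~\cite{DSK} assign a $25\%$ uncertainty to the anomaly prediction and call for a complete one-loop calculation. Partial results exist in refs.~\cite{theses}.

In this study, we eliminate all corrections of first order in the quark masses in favor of observables. The result is the sum rule of eq.~\eqref{main}, which to our knowledge is new. It lowers the unknown part of the test from ${\cal O}(m_s)$ or ${\cal O}(m_{u,d})$ to ${\cal O}(m_{u,d}m_s)$. We borrow two ideas. Relations free of low-energy constants (LECs) were constructed in the non-anomalous sector by Bijnens and Jemos~\cite{BJ}. For the triangle anomaly, $\eta\to\gamma\gamma$ has been used to fix the isospin breaking in $\pi^0\to\gamma\gamma$~\cite{KM}. Fits of the anomalous LECs at fixed $N_c$ are found in ref.~\cite{Strandberg}.

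Section~\ref{sec2} derives a one-loop formula for arbitrary flavors and quark masses. Sections~\ref{sec3} and~\ref{sec4} evaluate it for radiative processes and for kaon decays. The sum rules are obtained and applied in Section~\ref{sec5}, and we conclude in Section~\ref{sec6}.

\section{Formalism}\label{sec2}

We work in three-flavor $\chi$PT~\cite{GL} without virtual photons. The vector mesons and the $\eta'$ are contained in the LECs, about which we assume only that they have natural size. The quantity to be tested is
\begin{equation}
n=N_c/3\,,
\end{equation}
understood as the coefficient of the WZW action at fixed $Q=\diag(2,-1,-1)/3$. We write $U=e^{2\Pi}$ with $\Pi=i\phi^aT_a/(\sqrt2F)$ and $\Tr T_aT_b=\delta_{ab}$, in the convention $F_\pi\simeq92$~MeV. We also use $\chi=2B_0\diag(m_u,m_d,m_s)$ and $\Delta=M_K^2-M_\pi^2$.

Consider a vector source with flavor matrix $T_0$ and momentum $q$, and three mesons with matrices $T_{1,2,3}$ and incoming momenta $p_{1,2,3}$. Parity allows one Lorentz structure. Up to a phase,
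\begin{equation}\label{amp}
{\cal M}=\frac{\sqrt2}{4\pi^2F_1F_2F_3}\,
\varepsilon_{\mu\nu\alpha\beta}\,\epsilon^\mu p_1^\nu p_2^\alpha p_3^\beta\;B\,,
\end{equation}
where $F_i$ are the physical decay constants. Let $s_1=(p_2+p_3)^2$ and cyclically, and $\sigma_i=s_i-(s_1+s_2+s_3)/3$. We call the point $q^2=\sigma_i=0$ the center. With
\begin{equation}
w(X_0,X_1,\dots,X_m)=\sum_{\tau\in S_m}\sgn(\tau)\Tr\left(X_0X_{\tau(1)}\cdots X_{\tau(m)}\right),
\end{equation}
the amplitude through ${\cal O}(p^6)$ takes the form
\begin{equation}\label{split}
B=n\left[w(T_0,T_1,T_2,T_3)+\kappa L\right]+p\,,\qquad
\kappa=\frac1{32\pi^2F^2}\,.
\end{equation}
The first term is the standard WZW vertex. We now derive the loop function $L$ and the polynomial $p$.

\subsection{Loops}

We use the background-field method~\cite{DW,BGT}. Let $v$ be the anti-Hermitian source one-form and $f=dv$. Only terms linear in $v$ are needed. The chiral rotation that sets $U=1$ turns the source into vector and axial fields
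\begin{equation}\label{bg}
\begin{aligned}
V&=v+\tfrac12[d\Pi,\Pi]+\cdots, & {\cal F}&=dV+V^2+A^2=f+\cdots,\\
A&=d\Pi+\cdots, & {\cal K}&=dA+VA+AV=[f,\Pi]+\cdots.
\end{aligned}
\end{equation}
Here $V$ and ${\cal F}$ are even in $\Pi$, while $A$ and ${\cal K}$ are odd. A further axial rotation $x$ gives $\delta A=Dx\equiv dx+[V,x]$, $\delta{\cal F}=[{\cal K},x]$ and $\delta{\cal K}=[{\cal F},x]$. It changes the WZW action by Bardeen's anomaly~\cite{Bardeen}, $C\int\Tr(xG)$, where $C\propto N_c$ and
\begin{equation}
G={\cal F}^2+\tfrac13{\cal K}^2-\tfrac43\left(A^2{\cal F}+A{\cal F}A+{\cal F}A^2\right)+\tfrac83A^4\,.
\end{equation}
Integration by parts shows that
\begin{equation}\label{parts}
W\equiv\int\Tr(v\,d\Pi\,d\Pi\,d\Pi)=\int\Tr(f\,\Pi\,d\Pi\,d\Pi)
=-\int\Tr(f\,d\Pi\,\Pi\,d\Pi)=\int\Tr(f\,d\Pi\,d\Pi\,\Pi)\,,
\end{equation}
and the same identities hold with constant matrices inserted. Integrating the anomaly along $A=t\,d\Pi$, $0\le t\le1$, then gives the tree vertex $-\frac43CW$.

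For the fluctuation $U=e^\Pi e^{2x}e^\Pi$, with $x=i\xi_aT_a/(\sqrt2F)$, the quadratic term of the action is $\frac12C\int\Tr(x\,\delta G)$. Terms containing both ${\cal F}$ and ${\cal K}$ are quadratic in $v$. In units of $-\frac43C$, the rest is
\begin{align}\label{second}
W_2=-\frac1{4F^2}\int\Big\{&\xi_aD\xi_b\,\Tr\Big[[T_a,T_b]\left(\{A,{\cal F}\}-2A^3\right)
-(T_aAT_b-T_bAT_a)({\cal F}-2A^2)\Big]\nonumber\\
&+\xi_a\xi_b\Tr\Big[T_a\left(A^2[{\cal K},T_b]+A[{\cal K},T_b]A+[{\cal K},T_b]A^2\right)\Big]\Big\}\,.
\end{align}
The one-loop vertex is the average of $W_2$ with the ${\cal O}(p^2)$ action. In that action the background enters through $D\xi_a=d\xi_a+\Gamma_{ab}\xi_b$, with $\Gamma_{ab}=-\Tr(V[T_a,T_b])$, and through a potential term even in $\Pi$.

Take the $T_a$ to be lowest-order mass eigenstates. In the subtraction scheme of ref.~\cite{GL}, the free average is $\langle\xi_a\xi_b\rangle=\delta_{ab}I_a/(16\pi^2)$, with $I_a=M_a^2\ln(M_a^2/\mu^2)$. To first order in a background of momentum $k$,
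\begin{equation}\label{avg}
\tfrac12\langle\xi_aD\xi_b-\xi_bD\xi_a\rangle=\frac{J_{ab}(k^2)}{16\pi^2}\,\Gamma_{ab}+\text{exact form}\,,
\end{equation}
where
\begin{equation}\label{J}
J_{ab}(s)=\int_0^1dz\,{\cal D}\ln\frac{{\cal D}-i0}{\mu^2}-\frac{I_a+I_b}2\,,\qquad
{\cal D}=zM_a^2+(1-z)M_b^2-z(1-z)s\,.
\end{equation}
The integral is the $g_{\mu\nu}$ part of the bubble, and the subtracted term comes from the explicit $\Gamma$ in $D\xi$. The remaining parts of the bubble, including the potential insertion, are proportional to $k_\mu$. They drop out because they multiply the closed forms $d\Pi^3$ or $f\,d\Pi$.

There are three ways to obtain one $v$ and three $\Pi$'s from eq.~\eqref{second}:
\begin{itemize}
\item The $A^3$ terms, whose trace is $-2w(T_a,T_b,T_1,T_2,T_3)$, combine with $V=v$.
\item The $A{\cal F}$ terms, whose trace is $w(T_0,T_a,T_b,T_3)$, combine with the two-meson part of $V$. This equals $[T_1,T_2]\phi_2\,d\phi_1$ up to an exact form.
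\item The ${\cal K}$ terms give tadpoles.
\end{itemize}
Using the signs in eq.~\eqref{parts}, we obtain, in the same order,
\begin{align}\label{master}
L=&-\sum_{a,b}\Tr(T_0[T_a,T_b])\,w(T_a,T_b,T_1,T_2,T_3)\,J_{ab}(q^2)\nonumber\\
&-\frac12\sum_{\rm cyc}\sum_{a,b}\Tr([T_1,T_2][T_a,T_b])\,w(T_0,T_a,T_b,T_3)\,J_{ab}(s_3)+L_{\rm tad}\,,\\
L_{\rm tad}=&-\frac12\sum_{S_3}\sgn\,\Tr\Big[T_0\big(T_1YT_2T_3+T_1T_2YT_3-YT_1T_2T_3-T_1T_2T_3Y\nonumber\\
&\hspace{4cm}+Z_1T_2T_3-2T_1Z_2T_3+T_1T_2Z_3\big)\Big]\,.\label{tad}
\end{align}
The permutations act on the labels $1,2,3$, and $Y=\sum_aI_aT_a^2$, $Z_i=\sum_aI_aT_aT_iT_a$.

The flavor sums are easiest with the matrix units $E_{ij}$ and the two normalized neutral eigenstates $h=\diag(h_u,h_d,h_s)$. For any antisymmetric bilinear function $g$, completeness gives
\begin{equation}\label{rule}
-\frac12\sum_{a,b}\Tr(X[T_a,T_b])\,g(T_a,T_b)J_{ab}=
\begin{cases}
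g(E_{ik},E_{kj})J_{ik,kj}+\sum_h(h_i-h_j)g(h,E_{ij})J_{h,ij}\,,\\[3pt]
\sum_{i<j}(X_i-X_j)\,g(E_{ij},E_{ji})J_{ij,ij}\,.
\end{cases}
\end{equation}
The upper line is for $X=E_{ij}$, with $k$ the third flavor, and the lower line is for diagonal $X$. Since $J_{aa}(0)=0$, the first term of eq.~\eqref{master} vanishes for real photons.

In the isospin limit, $Y_s-Y_u=I_K+\frac12I_\eta-\frac32I_\pi$. Moreover, $Z_i=(\frac16I_\eta-\frac12I_\pi)T_i$ for a pion and $Z_i=-\frac13I_\eta T_i$ for a kaon. For external pions and kaons, eq.~\eqref{tad} becomes
\begin{equation}\label{theta}
L_{\rm tad}=\Theta\sum_{S_3}\sgn\,\Tr(T_0T_1T_2T_3)\,\frac{M_1^2+M_3^2-2M_2^2}{\Delta}\,,\qquad
\Theta=\frac{I_K+I_\eta}2-I_\pi\,.
\end{equation}

It remains to normalize the external legs. Through ${\cal O}(p^4)$, the effective kinetic term is $\frac12K_{ab}(\partial\phi-Fa)^a(\partial\phi-Fa)^b$, with $a_\mu$ an axial source. Write $\phi^a=\sum_PR_{aP}\phi_P$ in terms of physical fields, so that $R^TKR=1$. The decay constants are $F_P^a=F(KR)_{aP}$, and hence
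\begin{equation}\label{legs}
\sum_PF_P^aR_{bP}=F\delta_{ab}\,.
\end{equation}
In the isospin limit this replaces $1/F^3$ by $1/(F_1F_2F_3)$, as anticipated in eq.~\eqref{amp}.

\subsection{Local terms}

The anomalous ${\cal O}(p^6)$ Lagrangian has 23 operators~\cite{BGT}. In the basis of that reference, those with a $v\Pi^3$ vertex are the single traces $O^W_{2,4,5,13,14,15}$ and the double traces $O^W_{3,6}$. All others need two sources or five mesons.

A single-trace operator multiplies each ordering $\Tr(T_0T_1T_2T_3)$ by a linear function of the invariants and of the four quark masses along the trace. Charge conjugation makes this function symmetric under reversal of the ordering. Let $m_i^2$ denote the replacement $T_i\to\frac12\{\chi,T_i\}$. The symmetric quark-mass combinations are spanned by $m_1^2+m_3^2$ and $m_2^2$. The symmetric invariants are $q^2$, $\sigma_2$, $p_1^2+p_3^2$ and $p_2^2$. The last two are removed by the mass-shell condition
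\begin{equation}
p_i^2\,T_i=\tfrac12\{\chi,T_i\}-\tfrac13\Tr(\chi T_i)\,.
\end{equation}
Its trace term produces the same structure as $O_{3,6}^W$. The most general polynomial is therefore
\begin{align}\label{poly}
p={}&\sum_{S_3}\sgn\left[k_qq^2-k_s\sigma_2+k_1(m_1^2+m_3^2)+k_2m_2^2\right]\Tr(T_0T_1T_2T_3)\nonumber\\
&-\frac{k_3}4\sum_{\rm cyc}\Tr(\chi T_3)\Tr(T_0[T_1,T_2])\,.
\end{align}
The constants $k_1$, $k_2$ and $k_3$ are independent, because $O_4^W$, $O_5^W$ and $O_6^W$ generate the three structures separately. Only these three survive at the center. We abbreviate $\lambda=2k_1+k_2$.

\section{Radiative processes}\label{sec3}

Table~\ref{tab:ch} defines six amplitudes $B_i$ and lists their polynomials from eq.~\eqref{poly}. The tree term $w$ equals $1$, except in the charge-exchange channel $x$, where it vanishes.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
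\begin{tabular}{cllll}
\hline
$i$ & Channel & $T_1,T_2,T_3$ & Prefactor & $p_i$\\
\hline
$\eta$ & $\eta\to\pi^+\pi^-\gamma^{(*)}$ & $E_{ud},E_{du},P_8$ & $e/(\sqrt3F_\pi^2F_\eta)$ & $k_qq^2+2k_s\sigma_3+\lambda M_\pi^2+k_3\Delta$\\
$\pi$ & $\gamma\pi^+\to\pi^+\pi^0$ & $E_{ud},E_{du},P_3$ & $e/F_\pi^3$ & $\lambda M_\pi^2$\\
$+$ & $\gamma K^+\to K^+\pi^0$ & $E_{us},E_{su},P_3$ & $e/(F_K^2F_\pi)$ & $k_s\sigma_3+\lambda M_\pi^2+\frac23(k_1+2k_2)\Delta$\\
$0$ & $\gamma K^0\to K^0\pi^0$ & $E_{ds},E_{sd},P_3$ & $e/(F_K^2F_\pi)$ & $\lambda(M_\pi^2+\frac23\Delta)$\\
$x$ & $\gamma K^+\to K^0\pi^+$ & $E_{ds},E_{su},E_{ud}$ & $\sqrt2e/(F_K^2F_\pi)$ & $-k_s\sigma_1+\frac13(k_2-k_1)\Delta$\\
$K$ & $K^+\to\pi^+\pi^-\ell^+\nu$ & $E_{ud},E_{du},E_{su}$ & $\sqrt2/(F_\pi^2F_K)$ & $k_qq^2-k_s\sigma_1+\lambda M_\pi^2+k_1\Delta$\\
\hline
\end{tabular}
\caption{Amplitudes in the isospin limit, with $P_3=\diag(1,-1,0)$ and $P_8=\diag(1,1,-2)$. The source is $T_0=Q$, except for $T_0=E_{us}$ in the last row. The coefficient of the $\varepsilon$ tensor in eq.~\eqref{amp} is $B_i/(4\pi^2)$ times the prefactor, which absorbs the charge $e$ and the norms of $P_{3,8}$.}
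\label{tab:ch}
\end{table}

For the loops we need two kinds of traces. For three distinct flavors, $w(Q,E_{ij},E_{jk},E_{ki})=\Tr Q=0$. For diagonal $P$, the quantity $w_{ij}(P)\equiv w(Q,E_{ij},E_{ji},P)=-w_{ji}(P)$ is
\begin{equation}
w_{ud}(P)=w_{us}(P)=P_u\,,\qquad w_{ds}(P)=P_s-P_d\,.
\end{equation}
By eq.~\eqref{rule}, the mesons $(E_{ij},E_{ji},P)$ coupled to a real photon have
\begin{align}\label{neutral}
L={}&\left[2w_{ij}(P)J_{ij,ij}+w_{ik}(P)J_{ik,ik}+w_{kj}(P)J_{kj,kj}\right](s_3)\nonumber\\
&+(P_i-P_j)\sum_h(h_i-h_j)\,w_{ij}(h)\left[J_{h,ij}(s_1)+J_{h,ij}(s_2)\right]+L_{\rm tad}\,.
\end{align}
For $ij=ud$ and arbitrary quark masses, the six orderings in eq.~\eqref{tad} add up to
\begin{align}\label{tadud}
-L_{\rm tad}={}&(P_u-P_d)(I_{K^0}-I_{K^+})+(P_u+P_d)I_{\pi^+}+P_s(I_{K^+}+I_{K^0})\nonumber\\
&+\sum_h(h_u-h_d)(P_dh_u-P_uh_d)I_h\,.
\end{align}

\subsection{$\eta\to\pi^+\pi^-\gamma^{(*)}$}

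Setting $P=P_8$ gives
\begin{equation}\label{Leta}
L_\eta=2J_{\pi\pi}(s_3)+4J_{KK}(s_3)+6J_{KK}(q^2)+4(I_K-I_\pi)\,.
\end{equation}
The $q^2$ term follows from $w(E_{us},E_{su},E_{ud},E_{du},P_8)=3$. At $q^2=0$, this is the known one-loop result~\cite{BBC}.

\subsection{$\gamma\pi\to\pi\pi$}

Here we keep the first order in
\begin{equation}
\rho=\frac{m_d-m_u}{4(m_s-\hat m)}\,,\qquad \hat m=\frac{m_u+m_d}2\,.
\end{equation}
We have $\chi=M_\pi^2+\Delta\diag(-4\rho,4\rho,2)$ and $M_{K^0}^2-M_{K^+}^2=4\rho\Delta$. The neutral eigenstates are $(P_3+\rho P_8)/\sqrt2$ and $(P_8-3\rho P_3)/\sqrt6$.

The tree term needs the mixing at the next order. Following ref.~\cite{GL}, define $\langle0|A_\mu^3|\eta\rangle=-i\epsilon_2F_\eta p_\mu$, where $\epsilon_2=\sqrt3\rho\,[1+{\cal O}(m_s)]$ belongs to the non-anomalous sector. Equation~\eqref{legs} gives $R_{8\pi}=\epsilon_2F/F_\pi$, so the tree term is $1+\epsilon_2/\sqrt3$. In the other terms we insert $P=P_3+\rho P_8$ and find
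\begin{equation}\label{Bpi}
B_\pi^{\rm phys}=n\left[1+\frac{\epsilon_2}{\sqrt3}+\kappa(L_\pi+\rho L_I)\right]+p_\pi+\rho\,p_I\,.
\end{equation}
Equations~\eqref{neutral} and~\eqref{tadud} give
\begin{align}
L_\pi={}&2\left[J_{\pi\pi}(s_1)+J_{\pi\pi}(s_2)+J_{\pi\pi}(s_3)\right],\\
L_I={}&L_\pi+4\left(1-\Delta\frac{\partial}{\partial M_K^2}\right)J_{KK}(s_3)-2J_{\pi\eta}(s_1)-2J_{\pi\eta}(s_2)\nonumber\\
&-8\Delta\left(1+\ln\frac{M_K^2}{\mu^2}\right)-2(I_\pi-2I_K+I_\eta)\,,
\end{align}
where $L_\pi$ is the result of ref.~\cite{BBC}. Since $\chi P=M_\pi^2P-4\rho\Delta\,\mathbf 1$, eq.~\eqref{poly} yields
\begin{equation}\label{pI}
p_I=2k_s\sigma_3+\lambda M_\pi^2+(4k_2-8k_1+3k_3)\Delta\,.
\end{equation}
The amplitude thus depends linearly on $m_d-m_u$, contrary to the statement in ref.~\cite{AKT}. $G$ parity forbids such a term for the isoscalar part of the photon, but allows it for the isovector part. The simplest example is $\pi^0$--$\eta$ mixing followed by $\eta\to\pi^+\pi^-\gamma$.

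\subsection{$\gamma K\to K\pi$}

The $\pi^0$ channels follow from eqs.~\eqref{neutral} and~\eqref{theta}. For charge exchange, the three commutators in eq.~\eqref{master} are $E_{du}$, $E_{sd}$ and $E_{us}$, and only the sum over $h$ in eq.~\eqref{rule} contributes. We obtain
\begin{align}
L_+&=[3J_{KK}+J_{\pi\pi}](s_3)+\tfrac12\sum_{i=1,2}[J_{K\pi}+J_{K\eta}](s_i)-2\Theta\,,\nonumber\\
L_0&=[3J_{KK}-J_{\pi\pi}](s_3)+\tfrac12\sum_{i=1,2}[J_{K\pi}+3J_{K\eta}](s_i)\,,\label{LK}\\
L_x&=J_{\pi\pi}(s_3)+\tfrac12[J_{K\pi}+J_{K\eta}](s_2)-\tfrac12[J_{K\pi}+3J_{K\eta}](s_1)-\Theta\,.\nonumber
\end{align}
The fourth channel, $\gamma K^0\to K^+\pi^-$, follows from $B_x$ by crossing $s_1\leftrightarrow s_2$. Together with Table~\ref{tab:ch}, this is the calculation requested in ref.~\cite{DSK}. As a check, the loops and the polynomials separately satisfy the isospin relation $B_+-B_0=B_x(s_1,s_2)+B_x(s_2,s_1)$.

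\section{Kaon semileptonic decays}\label{sec4}

In the convention of refs.~\cite{ABBC,GLW}, the anomalous form factor is
\begin{equation}\label{H}
H=-\frac{M_K^3}{4\sqrt2\pi^2F_\pi^2F_K}\,B_K=-2.31\,B_K\,.
\end{equation}
Here $s_3$ and $q^2$ are the squared dipion and dilepton masses, and $s_2=(p_K-p_{\pi^+})^2$. Only the ordering $\Tr(E_{us}E_{su}E_{ud}E_{du})$ is nonzero, so $L_{\rm tad}=\Theta$. The bubbles follow from eq.~\eqref{rule}:
\begin{itemize}
\item In the $s_3$ channel, the pairs $\pi^+\pi^-$, $K^+K^-$ and $K^0\bar K^0$ have weights $2$, $0$ and $1$.
\item In the $s_2$ channel, the charged pair has weight $1$. A neutral meson $h$ has weight $(h_s-h_d)(h_s-h_d+h_u)$, which is $1$ for both $\pi^0$ and $\eta$.
\item The $s_1$ channel is absent, since $[E_{du},E_{su}]=0$.
\item In the $q^2$ channel, only neutral mesons accompany the kaon, with weight $6h_u(h_u-h_s)=3$.
\end{itemize}
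Hence
\begin{equation}\label{LKl4}
L_K=[2J_{\pi\pi}+J_{KK}](s_3)+[2J_{K\pi}+J_{K\eta}](s_2)+3[J_{K\pi}+J_{K\eta}](q^2)+\Theta\,.
\end{equation}

This tests all three parts of eq.~\eqref{master}. When the subtractions in eq.~\eqref{J} are written out, the logarithms in eq.~\eqref{LKl4} sum to $-\frac{11}2I_\pi-5I_K-\frac32I_\eta$. These coefficients and those of the six integrals agree with the diagrammatic result in eq.~(11) of ref.~\cite{ABBC}.

\section{Sum rules}\label{sec5}

\subsection{The WZW coefficient}

At the center, Table~\ref{tab:ch} gives $p_\pi=\lambda M_\pi^2$ and
\begin{equation}\label{inv}
k_1\Delta=p_K-p_\pi\,,\qquad (2k_1+4k_2)\Delta=3(p_+-p_\pi)\,,\qquad k_3\Delta=p_\eta-p_\pi\,.
\end{equation}
The first two relations imply $4\lambda\Delta=6p_K+3p_+-9p_\pi$. Multiplying by $M_\pi^2$ and solving for $p_\pi$, we get
\begin{equation}\label{ppi}
p_\pi=r\,(2p_K+p_+)\,,\qquad r=\frac{3M_\pi^2}{4M_K^2+5M_\pi^2}\,.
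\end{equation}
Inserting eq.~\eqref{inv} into eq.~\eqref{pI} gives
\begin{equation}
p_I=5p_\pi-10p_K+3p_++3p_\eta\,.
\end{equation}
We substitute both into eq.~\eqref{Bpi} and use $p_i=B_i-n(1+\kappa L_i)$. With every amplitude at its own center, the result is
\begin{equation}\label{main}
\boxed{\;B_\pi^{\rm phys}-\alpha_KB_K-\alpha_\eta B_\eta-\alpha_+B_+
=\frac{N_c}3\,{\cal N}+{\cal O}\!\left(\frac{M_\pi^2M_K^2}{\Lambda^4}\right)\;}
\end{equation}
where $\Lambda\sim1$~GeV and
\begin{align}
\alpha_K&=2r(1+5\rho)-10\rho\,,\qquad \alpha_\eta=3\rho\,,\qquad \alpha_+=r(1+5\rho)+3\rho\,,\\
{\cal N}&=1+\frac{\epsilon_2}{\sqrt3}+\kappa(L_\pi+\rho L_I)-\sum_{i=K,\eta,+}\alpha_i(1+\kappa L_i)\,.
\end{align}
No ${\cal O}(p^6)$ LEC appears. The amplitudes $B_{K,\eta,+}$ refer to the isospin limit, and terms of order $\rho^2$ have been dropped.

The order of the remainder follows from chiral counting, as usual up to logarithms. The omitted terms in $B_{K,\eta,+}$ are of order $m_s^2$. They are multiplied by $\alpha_i={\cal O}(m_{u,d}/m_s)$. The omitted terms in $B_\pi^{\rm phys}$ are also of second order in the quark masses. However, its center is at $s_i=M_\pi^2$, so the two-flavor theorem~\cite{LET} requires $B_\pi^{\rm phys}\to n$ as $m_{u,d}\to0$ at fixed $m_s$. This excludes a pure $m_s^2$ term. Both contributions are therefore ${\cal O}(m_{u,d}m_s)$.

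Scale independence provides a check. We have $\partial J_{ab}(s)/\partial\ln\mu^2=s/6$ and $\partial I_a/\partial\ln\mu^2=-M_a^2$. With $3M_\eta^2=4M_K^2-M_\pi^2$, all seven functions $\partial L_i/\partial\ln\mu^2$, including $i=I$, take the form of $p_i$ with the single set
\begin{equation}
(k_q,k_s,k_1,k_2,k_3)=\left(\tfrac43,\ \tfrac12,\ -\tfrac56,\ \tfrac83,\ -\tfrac{32}9\right).
\end{equation}
Thus ${\cal N}$ does not depend on $\mu$ at this order.

\subsection{Limits on the accuracy}

The two decays alone cannot reach this accuracy. Take $\delta n={\cal O}(M_K^2/\Lambda^2)$ and shift
\begin{equation}
n\to n+\delta n\,,\qquad (k_1,k_2,k_3)\to(k_1,k_2,k_3)-\frac{\delta n}{\Delta}\,(1,-2,1)\,.
\end{equation}
The LECs keep their natural size. By Table~\ref{tab:ch}, $B_\eta$ and $B_K$ are unchanged through ${\cal O}(p^6)$ at every kinematic point. A $1\%$ measurement of these decays therefore tests $N_c$ only up to ${\cal O}(m_s)$. This argument does not cover $\eta'$ decays, whose relation to the anomaly relies on an additional expansion in $1/N_c$.

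The sum rule is also the only one among its four amplitudes at the center. Equations~\eqref{inv} and~\eqref{ppi} show that the map $(k_1,k_2,k_3)\mapsto(p_K,p_+,p_\eta)$ is invertible. Canceling the LECs thus fixes the three $\alpha_i$ uniquely.

Finally, the order of the remainder cannot be improved, even in the isospin limit. Replacing $\chi_-$ by $\frac14\{\chi_+,\chi_-\}$ in
$O_5^W=\varepsilon^{\mu\nu\alpha\beta}\Tr(\chi_-u_\mu f_{+\nu\alpha}u_\beta)$, in the notation of ref.~\cite{BGT}, gives an allowed ${\cal O}(p^8)$ operator. It adds a term $c\,m_2^4$ to the bracket in eq.~\eqref{poly}, with $c\sim\Lambda^{-4}$. Accompany it by the shifts
\begin{equation}
k_2\to k_2-c\,(M_\pi^2+M_K^2)\,,\qquad n\to n+c\,M_\pi^2M_K^2\,.
\end{equation}
The factor multiplying each ordering changes by
\begin{equation}
c\,(m_2^2-M_\pi^2)(m_2^2-M_K^2)\,.
\end{equation}
This vanishes in all six channels of Table~\ref{tab:ch}, because $m_2^2$ is always $M_\pi^2$ or $M_K^2$. For the $\eta$, only its light-quark components enter the trace, and they have $m_2^2=M_\pi^2$. The shifts affect loops only at ${\cal O}(p^{10})$. Two chiral Lagrangians whose values of $n$ differ by $c\,M_\pi^2M_K^2$ thus give the same six amplitudes through ${\cal O}(p^8)$ at the physical masses. No function of these amplitudes can distinguish them.

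\subsection{The form factor $H$}

At the center, Table~\ref{tab:ch} also gives $p_+-4p_x=\lambda M_\pi^2+2k_1\Delta=2p_K-p_\pi$. Therefore, in the isospin limit,
\begin{equation}\label{Hrule}
B_K=\tfrac12(B_\pi+B_+)-2B_x+n\kappa\left[L_K-\tfrac12(L_\pi+L_+)+2L_x\right]
+{\cal O}\!\left(\frac{M_K^4}{\Lambda^4}\right).
\end{equation}
Away from the center, $p_K$ varies by $k_qq^2-k_s\sigma_1$, and both slopes can be read from $\eta\to\pi^+\pi^-\gamma^{(*)}$. The normalization and the whole phase-space dependence of $H$ at ${\cal O}(p^6)$ are thus given by photon amplitudes, with no HLS parameters.

\subsection{Numerical results}

We take $(M_\pi,M_K,M_\eta)=(139.6,\,493.7,\,547.9)$~MeV, $F=F_\pi=92.1$~MeV, $F_K=110.1$~MeV and $\mu=775$~MeV. Then $r=0.0545$, $\kappa=0.373~\text{GeV}^{-2}$ and $\Theta=-0.147~\text{GeV}^2$. The ratio $(m_s-\hat m)/(m_d-m_u)\simeq36$~\cite{FLAG} gives $\rho=0.0069$. For $\epsilon_2$ we use the leading value $0.012$; a $20\%$ change moves ${\cal N}$ by $0.0014$. The loop functions are listed in Table~\ref{tab:num}. We quote real parts, which at this order equal the moduli whenever the tree term is nonzero.

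\begin{table}[t]
\centering
\begin{tabular}{cccccl}
\hline
$s$ & $J_{\pi\pi}$ & $J_{KK}$ & $J_{K\pi}$ & $J_{K\eta}$ & Values at the center\\
\hline
$0$ & $0$ & $0$ & $-0.0390$ & $-0.0010$ & \\
$0.0195$ & $0.0082$ & $-0.0003$ & & & $\kappa L_\pi=0.018$,\ \ $\kappa L_I=-0.091$\\
$0.0942$ & $0.0530$ & $-0.0009$ & $-0.0281$ & $-0.0037$ & $\kappa L_K=-0.083$\\
$0.1131$ & $0.0659$ & $-0.0009$ & & & $\kappa L_\eta=-0.181$\\
$0.1690$ & $0.0966$ & $-0.0007$ & $-0.0173$ & $-0.0050$ & $\kappa L_+=0.137$,\ \ $\kappa L_x=0.093$\\
\hline
\end{tabular}
\caption{Real parts of the loop functions, with $s$ and $J$ in GeV$^2$. We also need $J_{\pi\eta}(M_\pi^2)=-0.0500$~GeV$^2$.}
\label{tab:num}
\end{table}

Equation~\eqref{main} and its isospin limit become
\begin{align}
0.880\,n&=B_\pi^{\rm phys}-0.044B_K-0.021B_\eta-0.077B_+\,,\label{num}\\
0.857\,n&=B_\pi-0.109B_K-0.0545B_+\,.\label{numiso}
\end{align}
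Higher-order corrections of $0.1$--$0.2$ in each of $B_{K,\eta,+}$, added in quadrature, would change $n$ by $1$--$2\%$. This is an estimate of the remainder rather than a bound.

The centers of the two decays are at $m_{\pi\pi}=307$ and $336$~MeV, with $\cos\theta_\pi=0$. Both lie inside the measured dipion spectra, so no extrapolation to $m_{\pi\pi}=0$ is needed. NA48/2 found $H=-2.27\pm0.10$ assuming a constant form factor~\cite{NA48}. Allowing a further $0.05$ in $B_K$ for that assumption, we take $B_K=0.98\pm0.07$.

For the $\eta$, the line shape of ref.~\cite{GLW}, normalized to the measured width of $56$~eV, gives a central amplitude of $28.1\,e~\text{GeV}^{-3}$. The lattice values $F^8=115.0(2.8)$~MeV and $\theta_8=-25.8(2.3)^\circ$~\cite{RQCD} give $F_\eta=F^8\cos\theta_8\simeq104$~MeV, so $B_\eta=1.7\pm0.1$. For $N_c=3$, we then obtain
\begin{equation}\label{pred}
B_\pi^{\rm phys}=0.958(4)+0.077B_+\,,\qquad
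B_\pi^{\rm phys}-B_\pi\simeq-0.006+0.023B_+\,,
\end{equation}
where the error excludes the remainder. The older E865 value $H\simeq-2.95$~\cite{E865} would raise the first constant by $0.013$. For the illustrative range $1\le B_+\le2$, strong isospin breaking amounts to $2$--$4\%$, of which leading-order mixing supplies $0.7\%$.

It is instructive to compare with vector-meson saturation~\cite{BBC,ABBC}, which sets $p=w\,(s_1+s_2+s_3)/(2M_\rho^2)$ at the center for $\mu=M_\rho$. It gives
\begin{equation}
B_\pi=1.067\,,\qquad B_K=1.15\,,\qquad B_+=1.56\,,\qquad B_\eta=1.10\,.
\end{equation}
These values satisfy eq.~\eqref{numiso} and reproduce the customary $6.6\%$ correction. They miss the measured $B_K$ and $B_\eta$, the latter being enhanced by $\eta$--$\eta'$ mixing. The sum rule takes such effects from the data.

Eliminating $B_\pi$ between eqs.~\eqref{Hrule} and~\eqref{numiso} gives a prediction for kaon beams,
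\begin{equation}\label{Bx}
B_x=0.227\,n+0.264B_+-0.473B_K=0.264B_+-0.24(3)\,,
\end{equation}
where the last step uses $n=1$ and the error excludes ${\cal O}(M_K^4/\Lambda^4)$ terms. The $K_{e4}$ data thus impose one condition on the two subtraction constants of the minimal dispersive representation in ref.~\cite{DSK}.

The centers of the two Primakoff reactions lie below threshold. They can be reached with the formulas of Section~\ref{sec3} or with the dispersive representations of refs.~\cite{HKS,DSK}, after electromagnetic corrections~\cite{AKT} are removed. We know of no experimental determination of $B_+$ at its center, so we do not quote a value of $N_c$. The OKA and AMBER programs discussed in ref.~\cite{DSK} could supply it.

\section{Conclusion}\label{sec6}

We have derived a sum rule that identifies the WZW coefficient from four box-anomaly amplitudes, with all ${\cal O}(p^6)$ LECs eliminated. Its remainder is ${\cal O}(m_{u,d}m_s)$, compared with ${\cal O}(m_s)$ for the $\eta$ and kaon decays and ${\cal O}(m_{u,d})$ for $\gamma\pi\to\pi\pi$ alone. An explicit ${\cal O}(p^8)$ operator shows that this order is optimal for the channels considered. We have also obtained the linear $m_d-m_u$ term in $\gamma\pi\to\pi\pi$, the one-loop $\gamma K\to K\pi$ amplitudes in all charge channels, and a parameter-free relation for $H$.

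The decays $\eta\to\pi^+\pi^-\gamma$ and $K_{e4}$ supply two of the three unknown constants, and their present errors contribute about $0.4\%$. The third requires $\gamma K^+\to K^+\pi^0$. Measuring $B_+$ to $\pm0.1$, together with a percent-level measurement of $\gamma\pi\to\pi\pi$, would test the box anomaly without a hadronic model, with an estimated theoretical uncertainty of $1$--$2\%$.

\end{document}
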